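\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\providecommand{\tr}{\operatorname{tr}}
\providecommand{\Kl}{\operatorname{Kl}}

\begin{document}

\title[]{Additive twists of generalized Dirichlet $L$-functions and prime geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving over Weil's bound for sums of Kloosterman sums $S(l^2,1;c)$ along a ray $l\approx\alpha c$ of Diophantine slope. As applications we prove an asymptotic formula for central values of generalized Dirichlet $L$-functions along Beatty sequences, and a prime geodesic theorem with exponent below $3/4$ for traces in Beatty sequences. Both go beyond what the Riemann hypothesis and Weil's bound give directly.
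\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with cancellation in sums of Zagier's generalized Dirichlet $L$-functions \cite{Z}
\begin{equation*}
\LL_D(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{c=1}^{\infty}\frac{\rho_c(D)}{c^s},\qquad
\rho_c(D)=\#\{x\Mod{2c}:x^2\equiv D\Mod{4c}\},
\end{equation*}
over the discriminants $D=n^2-4$. The values at $s=1$ count closed geodesics on the modular surface. Let $\{P\}$ run over the hyperbolic classes of $\mathrm{PSL}_2(\Z)$, with norm $NP$ and trace $\tr P>2$, and put $\Lambda(P)=\log NP_0$, where $\{P_0\}$ is the underlying primitive class. Kuznetsov's formula (see \cite{B} and \cite[Proposition~2.2]{SY}) reads
\begin{equation}\label{eq:kuz}
\sum_{\tr P=n}\Lambda(P)=2\sqrt{n^2-4}\,\LL_{n^2-4}(1).
\end{equation}
Soundararajan and Young \cite{SY}, and Balkanova and Frolenkov \cite[Theorem~1.3]{BF}, proved respectively that
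\begin{align}
\sum_{NP\le x}\Lambda(P)&=x+O(x^{2/3+\theta/6+\epsilon}),\label{eq:SY}\\
\sum_{2<n\le X}\LL_{n^2-4}(1/2)&=\frac{X\log X}{\zeta(3/2)}+c_0X+O(X^{2/3+2\theta/3+\epsilon}).\label{eq:BF}
\end{align}
Here $c_0$ is an explicit constant and $\theta\le1/6$ is a subconvexity exponent for quadratic Dirichlet $L$-functions. The resulting exponent $25/36$ in \eqref{eq:SY} was lowered in \cite{AR,Ka}. The Riemann hypothesis for Dirichlet $L$-functions has since been proved, with a formal verification \cite{AC}; written accounts are \cite{Ba,L}. By \cite[Corollary~5.20]{IK} it gives
\begin{equation}\label{eq:lind}
L(1/2+it,\chi)\ll \bigl(q(1+|t|)\bigr)^{\epsilon}
\end{equation}
for primitive real characters $\chi$ modulo $q$, so that $\theta=0$. We use the Riemann hypothesis only through \eqref{eq:lind}.

Further progress requires cancellation between Kloosterman sums in a range where Weil's bound and \eqref{eq:lind} give the same estimate and the Kuznetsov formula gives nothing better. We have not achieved this for \eqref{eq:SY} and \eqref{eq:BF} themselves, and the exponent $2/3$ is not improved here. We do achieve it for their additive twists. The main result is the following.

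\begin{thm}\label{thm:main}
There is an absolute constant $A$ with the following property. Let $u,w\in C^\infty(\R)$ be supported on $[1,8]$ and $[-1,1]$ respectively, with $\int u=0$. Let $Q,E\ge1$, and let $\alpha\in\R$ satisfy
\begin{equation}\label{eq:dioph}
r+Q\|r\alpha\|\ge Q^{1/2}/E\quad\text{for all integers }r\ge1.
\end{equation}
Then, with $\kappa=2^{-20}$ and $\|u\|_A=\max_{j\le A}\sup|u^{(j)}|$,
\begin{equation*}
\sum_{c=1}^\infty\sum_{l\in\Z}\frac{S(l^2,1;c)}{c}\,u\Bigl(\frac cQ\Bigr)w\Bigl(Q\Bigl(\frac lc-\alpha\Bigr)\Bigr)\ll E\|u\|_A\|w\|_A\,Q^{1/2-\kappa/2}.
\end{equation*}
\end{thm}

Each modulus carries $O(1)$ Kloosterman sums, so Weil's bound gives $Q^{1/2+\epsilon}$. The argument $l^2$ moves with the modulus and is typically as large as $c^2$.

We give two applications. An irrational $\alpha$ is \emph{of type one} if $\|r\alpha\|\gg r^{-1-\epsilon}$ for every $\epsilon>0$. Almost all real numbers are of type one, and so are all real algebraic irrationals, by Roth's theorem. Below $J\subset\R/\Z$ is an arc of length $|J|$. The sets $\{n:\alpha n\in J\}$ include the Beatty sequences $\lfloor k/\alpha+\beta\rfloor$ with $0<\alpha<1$.

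The first application is to central values.

\begin{thm}\label{thm:central}
There is an absolute constant $\delta>0$ such that for every $\alpha$ of type one
\begin{equation}\label{eq:central1}
\sum_{2<n\le X}\LL_{n^2-4}(1/2)e(\alpha n)\ll_\alpha X^{1-\delta},
\end{equation}
and, uniformly in $J$,
\begin{equation}\label{eq:central2}
\sum_{\substack{2<n\le X\\ \alpha n\in J}}\LL_{n^2-4}(1/2)=|J|\left(\frac{X\log X}{\zeta(3/2)}+c_0X\right)+O_\alpha(X^{1-\delta}).
\end{equation}
\end{thm}

Both \eqref{eq:lind} and Weil's bound yield only $X^{1+\epsilon}$ in \eqref{eq:central1}, which exceeds the main term of \eqref{eq:central2}. The convolution formula of \cite{BF} does not help, since the weight $e(\alpha n)$ has frequency of order $X$.

The second application is to prime geodesics.

\begin{thm}\label{thm:pgt}
There is an absolute constant $\delta>0$ such that for every $\alpha$ of type one
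\begin{equation*}
\sum_{NP\le x}\Lambda(P)e(\alpha\tr P)\ll_\alpha x^{3/4-\delta},
\end{equation*}
and, uniformly in $J$,
\begin{equation*}
\sum_{\substack{NP\le x\\ \alpha\tr P\in J}}\Lambda(P)=|J|x+O_\alpha(x^{3/4-\delta}).
\end{equation*}
\end{thm}

The method of \cite{B,SY}, combined with \eqref{eq:lind}, gives the exponent $3/4+\epsilon$ here; see Lemma \ref{lem:classical}. Smaller exponents are known for fixed rational $\alpha$ \cite{CHK,AR2}, where the spectral theory of a congruence subgroup applies. The closest earlier results on Kloosterman sums that we know concern fixed arguments: see \cite{BM,St} for periodic twists in the modulus, and \cite{ESS} for more general twists.

Let us describe the proof of Theorem \ref{thm:main}. First, we regard the sum as a Fourier coefficient of a periodic function $K$, and expand $K$ near each rational $b/q$ in terms of generalized Dirichlet $L$-functions. Second, this expansion gives a mean square bound for $K$ of the expected order. The Fourier coefficient can then be recovered from the values $K(b/q)$, where $q$ runs over a set of moduli of our choice. Finally, we take $q$ to be a product of seven primes. The dual sum then contains short sums of Kloosterman sums to factorable moduli, in which there is cancellation.

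The freedom to choose the moduli is the idea of Jutila's circle method \cite{J}, and factorable moduli were used in that method by Munshi \cite{M}. The last step is the $q$-analogue of van der Corput's method \cite{HB,GR}, which Irving \cite{Ir} applied to Kloosterman sums. We make no attempt to optimize $\kappa$ or $\delta$.

\section{Notation}
We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\Z$. The letter $\epsilon$ denotes a small positive number, not necessarily the same at each occurrence. The Fourier and Mellin transforms are
\begin{equation*}
\widehat f(\xi)=\int_\R f(x)e(-x\xi)\,dx,\qquad \widetilde f(s)=\int_0^\infty f(x)x^{s-1}dx.
\end{equation*}
We fix a smooth function $\psi\ge0$ supported on $[1,4]$ such that $\sum_{j\in\Z}\psi(x/2^j)=1$ for $x>0$. A star on a sum restricts it to reduced residues. Put
\begin{equation*}
S(m,n;c)=\sideset{}{^*}\sum_{a\Mod c}e\Bigl(\frac{m\bar a+na}{c}\Bigr),\qquad \Kl(m;c)=\frac{S(m,1;c)}{\sqrt c}.
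\end{equation*}
These sums are real. Weil's bound gives $\Kl(m;c)\ll c^\epsilon$, and $|\Kl(m;p)|\le2$ for prime $p$. For squarefree $q$ we have
\begin{equation}\label{eq:mult}
\Kl(m;q)=\prod_{p\mid q}\Kl\bigl(m\,\overline{(q/p)}^{\,2};p\bigr).
\end{equation}
Finally, let $\lambda_c(D)=\sum_{d\mid c}\mu(c/d)\rho_d(D)$, so that
\begin{equation*}
\sum_{c=1}^\infty\frac{\lambda_c(D)}{c^s}=\frac{\LL_D(s)}{\zeta(2s)}\quad(\Re s>1),
\end{equation*}
and define
\begin{equation*}
C_u(D;Y)=\sum_{c=1}^\infty\lambda_c(D)u(c/Y).
\end{equation*}

\section{Kloosterman sums}
The first lemma is classical; compare \cite[Section~4]{BF}.

\begin{lem}\label{lem:fourier}
For all $m,n\in\Z$ we have
\begin{equation*}
\lambda_c(n^2-4m)=\frac1c\sum_{l\Mod c}S(l^2,m;c)e\Bigl(\frac{ln}{c}\Bigr).
\end{equation*}
\end{lem}
\begin{proof}
The substitution $x=2y+n$ shows that $\rho_c(n^2-4m)$ counts the roots of $y^2+ny+m$ modulo $c$. Detecting the congruence by additive characters, we find
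\begin{equation*}
\rho_c(n^2-4m)=\sum_{d\mid c}\frac1d\ \sideset{}{^*}\sum_{a\Mod d}\ \sum_{y\Mod d}e\Bigl(\frac{a(y^2+ny+m)}{d}\Bigr).
\end{equation*}
By M\"obius inversion the summand equals $\lambda_d(n^2-4m)$. It remains to put $l=ay$.
\end{proof}

The Gowers norms of $\varphi:\mathbf F_p\to\R$ are defined by
\begin{equation*}
\|\varphi\|_{U^d}^{2^d}=\frac1{p^{d+1}}\sum_{x,h_1,\dots,h_d\in\mathbf F_p}\ \prod_{\omega\in\{0,1\}^d}\varphi(x+\omega_1h_1+\dots+\omega_dh_d).
\end{equation*}
They are invariant under invertible affine changes of variable. Fouvry, Kowalski and Michel \cite[Theorem~1.1]{FKM} proved that
\begin{equation}\label{eq:FKM}
\|\Kl(\cdot\,;p)\|_{U^d}^{2^d}\ll_d p^{-1}.
\end{equation}

\begin{lem}\label{lem:short}
Let $p$ be prime, $d\ge2$, and let $r_1,\dots,r_d$ be positive integers prime to $p$. Suppose that $g_i:\Z\to\mathbf C$ has period $r_i$ and $|g_i|\le2$. If $p\nmid a_1$, then for any interval $I$ of at most $H$ integers and any $\vartheta\in\R$
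\begin{equation*}
\sum_{j\in I}\Kl(a_0+a_1j;p)\,e(\vartheta j)\prod_{i=1}^dg_i(j)\ll_d Hp^{-2^{-d}}+p(r_1+\dots+r_d).
\end{equation*}
\end{lem}
\begin{proof}
Denote the summand by $F(j)$. Shifting the variable, we obtain
\begin{equation*}
\sum_{j\in I}F(j)=\sum_{j\in I}\frac1{p^d}\sum_{1\le h_1,\dots,h_d\le p}F\Bigl(j+\sum_ih_ir_i\Bigr)+O_d\Bigl(p\sum_i r_i\Bigr).
\end{equation*}
Fix $j$. The factor $g_i$ does not depend on $h_i$, and the exponential is a product of functions of one variable. Hence the inner summand has the form
\begin{equation*}
\Kl\Bigl(a_0+a_1j+\sum_ia_1r_ih_i;p\Bigr)\prod_{i=1}^db_i(h_1,\dots,h_d),
\end{equation*}
where $|b_i|\le2$ and $b_i$ does not depend on $h_i$. Applying the Cauchy--Schwarz inequality once in each variable removes the $b_i$. Since $p\nmid a_1r_i$, this bounds the inner average by $2^d\|\Kl(\cdot\,;p)\|_{U^d}$. The lemma follows from \eqref{eq:FKM}.
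\end{proof}

\section{Summation formula}
In this section and the next two, $u$, $w$, $Q$ and $\alpha$ are as in Theorem \ref{thm:main}. Put
\begin{equation*}
G(c,l)=\frac Qc\,u\Bigl(\frac cQ\Bigr)w\Bigl(Q\Bigl(\frac lc-\alpha\Bigr)\Bigr).
\end{equation*}
To a modulus $q$ and integers $m,n$ we attach
\begin{equation}\label{eq:nuz}
D=n^2-4m,\qquad \nu=n-2q\alpha,\qquad z=m-q\alpha n+q^2\alpha^2.
\end{equation}
They satisfy
\begin{equation}\label{eq:disc}
D=\nu^2-4z.
\end{equation}
We also define, for $t\ne0$,
\begin{equation}\label{eq:g}
g_{m,n}(t)=C_u\Bigl(D;\frac Q{|t|}\Bigr)\int_\R w(\xi)\,e\Bigl(-\frac{t\nu\xi}{Q}+\frac{tq\xi^2}{Q^2}\Bigr)d\xi.
\end{equation}

\begin{lem}\label{lem:dual}
Let $1\le q<Q$, $(b,q)=1$ and $F\in C_c^\infty(\R\setminus\{0\})$. Then
\begin{multline}\label{eq:dual}
\sum_{c=1}^\infty\sum_{\substack{a\in\Z\\(a,c)=1}}\sum_{l\in\Z}G(c,l)\,e\Bigl(\frac{l^2\bar a}{c}\Bigr)F\Bigl(\frac{c}{aq-bc}\Bigr)\\
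=\frac1q\sum_{m,n\in\Z}e\Bigl(\frac{m\bar b}{q}\Bigr)\int_\R F(t)g_{m,n}(t)\,e\Bigl(\frac{tz}{q}\Bigr)dt.
\end{multline}
\end{lem}
\begin{proof}
Choose integers $\bar b,\bar q$ with $b\bar b-q\bar q=1$, and make the unimodular change of variables
\begin{equation*}
\Delta=aq-bc,\qquad k=a\bar b-c\bar q.
\end{equation*}
Then $c=qk-\bar b\Delta$, and $(a,c)=1$ if and only if $(k,\Delta)=1$. We have $\Delta\ne0$, because $c\ge Q>q$. Only finitely many $\Delta$ occur.

Let $ad-cf=1$, and let $(\Delta_1,k_1)$ be the image of $(f,d)$ under the same change of variables. Then $\Delta k_1-k\Delta_1=1$ and $d=qk_1-\bar b\Delta_1$, whence $d\Delta-c\Delta_1=q$. Therefore
\begin{equation*}
\frac{\bar a}{c}\equiv-\frac{\bar k}{\Delta}+\frac{q}{c\Delta}\Mod 1,\qquad k\bar k\equiv1\Mod{|\Delta|}.
\end{equation*}

We fix $\Delta$ and apply Poisson summation to $k$ and $l$ modulo $|\Delta|$. By Lemma \ref{lem:fourier}, the complete sum is
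\begin{equation*}
\sideset{}{^*}\sum_{k\Mod{|\Delta|}}\ \sum_{l\Mod{|\Delta|}}e\Bigl(\frac{-l^2\bar k-mk+nl}{\Delta}\Bigr)=|\Delta|\lambda_{|\Delta|}(D).
\end{equation*}
Since $k=(c+\bar b\Delta)/q$, the contribution of $\Delta$ equals
\begin{equation*}
\sum_{m,n}\frac{\lambda_{|\Delta|}(D)}{q|\Delta|}\,e\Bigl(\frac{m\bar b}q\Bigr)\iint G(c,l)F\Bigl(\frac c\Delta\Bigr)e\Bigl(\frac{l^2q}{c\Delta}+\frac{mc}{q\Delta}-\frac{nl}{\Delta}\Bigr)dc\,dl.
\end{equation*}
Substitute $c=\Delta t$ and $l=c(\alpha+\xi/Q)$. Then $G(c,l)\,dc\,dl$ becomes $|\Delta|u(\Delta t/Q)w(\xi)\,dt\,d\xi$, and the phase becomes
\begin{equation*}
\frac{tz}q-\frac{t\nu\xi}Q+\frac{tq\xi^2}{Q^2}.
\end{equation*}
This does not depend on $\Delta$. Summation over $\Delta$ now gives \eqref{eq:dual}.
\end{proof}

\section{Estimates for the weight functions}

\begin{lem}\label{lem:C}
Let $f$ be smooth and supported on $[1,8]$. Assume that $D$ is not a square, or that $\int f=0$. Then for $Y>0$ and $j\ge0$
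\begin{equation*}
\Bigl(Y\frac{\partial}{\partial Y}\Bigr)^jC_f(D;Y)\ll_{j,\epsilon}\|f\|_{j+3}\,(1+|D|)^\epsilon\,Y^{1/2}.
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $D\equiv0,1\Mod 4$, since otherwise $C_f$ vanishes. We have
\begin{equation*}
C_f(D;Y)=\frac1{2\pi i}\int_{(2)}\widetilde f(s)\frac{\LL_D(s)}{\zeta(2s)}Y^s\,ds.
\end{equation*}
By \cite[Proposition~3]{Z}, $\LL_0(s)=\zeta(2s-1)$, while for $D=D_0k^2\ne0$ with $D_0$ fundamental or equal to $1$
\begin{equation*}
\LL_D(s)=L(s,\chi_{D_0})\sum_{ab\mid k}\frac{\mu(a)\chi_{D_0}(a)}{a^sb^{2s-1}}.
\end{equation*}
So $\LL_D$ is entire unless $D$ is a square, in which case it has a simple pole at $s=1$, cancelled by $\widetilde f(1)=0$. We move the contour to $\Re s=1/2$. There $\LL_D(s)/\zeta(2s)\ll(1+|D|)^\epsilon|s|$ by \eqref{eq:lind} and standard bounds for $\zeta$. The lemma follows.
\end{proof}

From here to the end of Section \ref{sec:proof}, implied constants may depend on finitely many derivatives of $u$ and $w$.

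\begin{lem}\label{lem:g}
Let $q<Q$, $1\le\tau\ll Q$ and $Y=Q/\tau$. For $|t|\asymp\tau$ and any $j,B\ge0$
\begin{equation*}
g_{m,n}^{(j)}(t)\ll\tau^{-j}Y^{1/2}(1+|D|)^\epsilon(1+|\nu|/Y)^{-B}.
\end{equation*}
\end{lem}
\begin{proof}
The integral in \eqref{eq:g} is the Fourier transform of $w(\xi)e(tq\xi^2/Q^2)$ at the point $t\nu/Q$. As $tq/Q^2\ll1$, this integral and its images under powers of $t\,\partial/\partial t$ are $O((1+|\nu|/Y)^{-B})$. The other factor is estimated by Lemma \ref{lem:C}.
\end{proof}

\begin{cor}\label{cor:trunc}
Let $q$, $\tau$, $Y$ be as in Lemma \ref{lem:g}, and let $1\le Z\le Q$ with $Z\gg q/\tau$. Suppose that $F$ is supported on $|t|\asymp\tau$ and that $F^{(j)}\ll_jQ^2(Z/q)^j$. Then, with an error $O(Q^{-10})$, the right-hand side of \eqref{eq:dual} may be restricted to
\begin{equation}\label{eq:range}
|\nu|\le Q^\epsilon Y,\qquad|z|\le Q^\epsilon Z.
\end{equation}
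There are $O(Q^{2\epsilon}YZ)$ such pairs $(m,n)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:g} and integration by parts, the integral in \eqref{eq:dual} is
\begin{equation*}
\ll Q^4(1+|D|)^\epsilon(1+|\nu|/Y)^{-B}(1+|z|/Z)^{-B}.
\end{equation*}
We use \eqref{eq:disc}, and sum first over $m$ and then over $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Put
\begin{equation*}
\Sigma(h)=\sum_{c=1}^\infty\sum_{l\in\Z}G(c,l)S(l^2,h;c),\qquad R=Q^\kappa,\qquad M=QR^2.
\end{equation*}
We shall prove that
\begin{equation}\label{eq:goal}
\Sigma(1)\ll EQ^{3/2+\epsilon}R^{-1}.
\end{equation}
Once $\epsilon$ is fixed, the proof uses a bounded number of derivatives of $u$ and $w$. Since $\Sigma(1)$ is bilinear in $(u,w)$, the theorem follows on taking $\epsilon=\kappa/2$ in \eqref{eq:goal}. By Weil's bound we may assume that $Q$ is large and $E\le R$.

The hypothesis \eqref{eq:dioph} implies that for $U,V\ge1$
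\begin{equation}\label{eq:count}
\#\{(r,k)\in\Z^2:|r|\le UQ^{1/2},\ |r\alpha-k|\le VQ^{-1/2}\}\ll E^2UV.
\end{equation}
Indeed, a rectangle with sides $Q^{1/2}/(3E)$ and $Q^{-1/2}/(3E)$ contains at most one of the points $(r,r\alpha-k)$.

\subsection{The mean square}
Consider the smooth function of period $1$
\begin{equation*}
K(x)=M\sum_{c=1}^\infty\sum_{\substack{a\in\Z\\(a,c)=1}}\sum_{l\in\Z}G(c,l)\,e\Bigl(\frac{l^2\bar a}c\Bigr)\psi\Bigl(M\Bigl(\frac ac-x\Bigr)\Bigr).
\end{equation*}
Unfolding the sum over $a$, we find its Fourier expansion
\begin{equation}\label{eq:Kfourier}
K(x)=\sum_{h\in\Z}\widehat\psi(h/M)\Sigma(h)e(-hx).
\end{equation}

\begin{lem}\label{lem:mean}
We have $\int_0^1|K(x)|^2dx\ll E^2MQ^{2+\epsilon}$.
\end{lem}
\begin{proof}
By Dirichlet's theorem, $\R/\Z$ is covered by the arcs
\begin{equation*}
x=\frac bq+\beta,\qquad q\le M^{1/2},\quad(b,q)=1,\quad|\beta|\le\frac1{qM^{1/2}}.
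\end{equation*}
Put $t=c/(aq-bc)$, so that $a/c-b/q=1/(qt)$. On such an arc, every nonzero term of $K(x)$ has $M^{1/2}/5\le|t|\le8Q$. Thus $K(x)$ is a sum of $O(\log Q)$ expressions \eqref{eq:dual} with
\begin{equation*}
F(t)=M\psi\Bigl(\frac{|t|}\tau\Bigr)\psi\Bigl(M\Bigl(\frac1{qt}-\beta\Bigr)\Bigr),\qquad M^{1/2}\ll\tau\ll Q,
\end{equation*}
where $\tau$ runs over powers of $2$. Since $1/\tau+M/(q\tau^2)\ll1/q$, Corollary \ref{cor:trunc} applies with $Z=1$. It gives
\begin{equation}\label{eq:Karc}
K\Bigl(\frac bq+\beta\Bigr)=\sum_\tau\frac Mq\int_\R\psi\Bigl(M\Bigl(\frac1{qt}-\beta\Bigr)\Bigr)\mathcal N(t)\,dt+O(Q^{-9}),
\end{equation}
where, with $Y=Q/\tau$,
\begin{equation*}
\mathcal N(t)=\psi\Bigl(\frac{|t|}\tau\Bigr)\sum_{|\nu|\le Q^\epsilon Y,\ |z|\le Q^\epsilon}g_{m,n}(t)\,e\Bigl(\frac{m\bar b+tz}q\Bigr).
\end{equation*}
The function $\mathcal N$ does not depend on $\beta$. By the Cauchy--Schwarz inequality in $t$, the squared modulus of the term $\tau$ in \eqref{eq:Karc} has integral over $\beta\in\R$ at most a constant times
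\begin{equation}\label{eq:arc}
\frac{M\tau}{q^2}\int_\R|\mathcal N(t)|^2dt.
\end{equation}

We sum over $b$, let $\bar b$ run over all residues modulo $q$ by positivity, and open the square. Only pairs $(m,n)$, $(m',n')$ with $m-m'=qk$, $k\in\Z$, survive. Writing $r=n-n'$, we have
\begin{equation*}
(z-z')/q=k-r\alpha,\qquad|r|\le2Q^\epsilon Y\ll Q^{1/2+\epsilon}.
\end{equation*}
By Lemma \ref{lem:g} the integral over $t$ is $O(Q^\epsilon\tau Y)$. Integration by parts shows that it is $O(Q^{-10})$ unless
\begin{equation*}
|k-r\alpha|\le Q^\epsilon/\tau\ll Q^{-1/2+\epsilon}.
\end{equation*}
There are $O(Q^\epsilon Y)$ pairs $(m,n)$, and by \eqref{eq:count} there are $O(E^2Q^\epsilon)$ admissible pairs $(r,k)$. Consequently,
\begin{equation*}
\sideset{}{^*}\sum_{b\Mod q}\int_\R|\mathcal N(t)|^2dt\ll E^2Q^\epsilon q\tau Y^2.
\end{equation*}
As $\tau Y=Q$, the sum of \eqref{eq:arc} over $b$ is $O(E^2MQ^{2+\epsilon}/q)$. Summing over $q$ and $\tau$ completes the proof.
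\end{proof}

\subsection{Change of moduli}
Set
\begin{equation*}
N=Q^{1/2}R^3,\qquad W=N^{1/7}.
\end{equation*}
Let $\mathcal Q$ be the set of products of seven distinct primes from $[W,2W]$. Then $q\asymp N$ for $q\in\mathcal Q$, and
\begin{equation*}
\Xi:=\sum_{q\in\mathcal Q}\ \sideset{}{^*}\sum_{b\Mod q}1\gg N^2(\log N)^{-7}.
\end{equation*}
Define
\begin{equation*}
\Sigma^\flat=\frac1\Xi\sum_{q\in\mathcal Q}\ \sideset{}{^*}\sum_{b\Mod q}K\Bigl(\frac bq\Bigr)e\Bigl(\frac bq\Bigr).
\end{equation*}

\begin{lem}\label{lem:sample}
We have $\Sigma^\flat=\widehat\psi(1/M)\Sigma(1)+O(EQ^{3/2+\epsilon}R^{-1})$.
\end{lem}
\begin{proof}
By \eqref{eq:Kfourier},
\begin{equation*}
\Sigma^\flat=\sum_{h\in\Z}\widehat\psi(h/M)\Sigma(h)\,\frac1\Xi\sum_{q\in\mathcal Q}S(0,h-1;q).
\end{equation*}
The term $h=1$ is the main term. For $h\ne1$ we have
\begin{equation*}
\sum_{q\in\mathcal Q}|S(0,h-1;q)|\le\sum_{q\le2^7N}(q,h-1)\ll N|h-1|^\epsilon.
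\end{equation*}
The terms with $|h|>MQ^\epsilon$ contribute $O(1)$, since $\Sigma(h)\ll Q^2$. By the Cauchy--Schwarz inequality, Parseval's identity and Lemma \ref{lem:mean}, the remaining terms contribute
\begin{equation*}
\ll\frac{Q^\epsilon M^{1/2}}N\Bigl(\int_0^1|K(x)|^2dx\Bigr)^{1/2}\ll\frac{EMQ^{1+\epsilon}}N=\frac{EQ^{3/2+\epsilon}}R.\qedhere
\end{equation*}
\end{proof}

Since $|\widehat\psi(1/M)|\gg1$, it remains to estimate $\Sigma^\flat$. The value $K(b/q)$ is the left-hand side of \eqref{eq:dual} with $F(t)=M\psi(M/(qt))$. Corollary \ref{cor:trunc} applies with
\begin{equation*}
\tau=\frac MN=\frac{Q^{1/2}}R,\qquad Y=Q^{1/2}R,\qquad Z=\frac N\tau=R^4,
\end{equation*}
and we keep these values to the end of the section. The sum over $b$ produces $S(m,1;q)=q^{1/2}\Kl(m;q)$. We insert \eqref{eq:g}, move the integrals over $t$ and $\xi$ outside, and normalize $C_u(D;Q/t)$ by Lemma \ref{lem:C}. This yields
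\begin{equation}\label{eq:flat}
\Sigma^\flat\ll\frac{Q^\epsilon M\tau Y^{1/2}}{N^{5/2}}\sup|\mathcal T|+1=\frac{Q^{1/2+\epsilon}}{R^6}\sup|\mathcal T|+1.
\end{equation}
The supremum is over all sums of the form
\begin{equation}\label{eq:T}
\mathcal T=\sum_{q\in\mathcal Q}\gamma_q\sum_{m,n}\beta_{n^2-4m}\Kl(m;q)\,e(\vartheta_qm+\vartheta n),
\end{equation}
where $|\gamma_q|,|\beta_D|\le1$, the numbers $\vartheta_q,\vartheta$ are real, and $(m,n)$ satisfies \eqref{eq:range}. The important point is that $\beta_D$ does not depend on $q$.

\subsection{The dual sum}
The sum $\mathcal T$ has $O(Q^\epsilon NYZ)=O(Q^{1+\epsilon}R^8)$ terms. In view of Lemma \ref{lem:sample} and \eqref{eq:flat}, the next lemma proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}.

\begin{lem}\label{lem:T}
Every sum \eqref{eq:T} satisfies $\mathcal T\ll EQ^{1+\epsilon}R^5$.
\end{lem}
\begin{proof}
The terms with $|\nu|\le Y/R^3$ contribute $O(Q^{1+\epsilon}R^5)$. We treat the part $\mathcal T^+$ with $\nu>Y/R^3$; the part with $\nu<-Y/R^3$ is handled in the same way. Let $\mathcal R_q$ be the corresponding range of $(m,n)$. By \eqref{eq:nuz} it is the set of integer points in a parallelogram.

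By \eqref{eq:disc} we have $|D|\ll Q^\epsilon Y^2$. We apply the Cauchy--Schwarz inequality to the sum over $D$ and open the square. Two triples $(q,m,n)$ and $(q',m',n')$ have the same $D$ precisely when
\begin{equation}\label{eq:shift}
n'=n+2k,\qquad m'=m+kn+k^2
\end{equation}
for some $k\in\Z$. Put $r=q'-q$. Then $\nu'-\nu=2(k-r\alpha)$, while $\nu'^2-\nu^2=4(z'-z)$. Hence
\begin{equation}\label{eq:rk}
|r|\ll Q^{1/2}R^3,\qquad|k-r\alpha|\ll\frac{Q^\epsilon ZR^3}{Y}=Q^{-1/2+\epsilon}R^6.
\end{equation}
By \eqref{eq:count} there are $O(E^2Q^\epsilon R^9)$ such pairs $(r,k)$. If $r=0$, then \eqref{eq:rk} forces $k=0$. Therefore
\begin{equation}\label{eq:cauchy}
|\mathcal T^+|^2\ll Q^\epsilon Y^2\Bigl(NYZ+E^2R^9\max_{r\ne0,\,k}\ \sum_{q,\,q+r\in\mathcal Q}|\mathcal U(q,q+r,k)|\Bigr),
\end{equation}
where, for certain real $\vartheta_1,\vartheta_2$ depending on $q,q',k$,
\begin{equation*}
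\mathcal U(q,q',k)=\sum_{(m,n)\in\mathcal C}\Kl(m;q)\Kl(m+kn+k^2;q')\,e(\vartheta_1m+\vartheta_2n).
\end{equation*}
Here $\mathcal C$ consists of those $(m,n)\in\mathcal R_q$ whose image under \eqref{eq:shift} lies in $\mathcal R_{q'}$. The map \eqref{eq:shift} is affine, so $\mathcal C$ is the set of integer points of a convex region.

Fix $r\ne0$. If $(q,q')>1$, then $q$ is divisible by one of the $O(1)$ prime factors of $r$ in $[W,2W]$. There are $O(N/W)$ such $q$, and for them we use the trivial bound $\mathcal U\ll Q^\epsilon YZ$.

Now let $(q,q')=1$ and put $H=\lfloor W^3\rfloor$. By Dirichlet's theorem there are integers $m_0,n_0$ with
\begin{equation*}
1\le n_0\le H,\qquad|m_0-q\alpha n_0|\le1/H.
\end{equation*}
We claim that $q\nmid m_0$. Otherwise $\|n_0\alpha\|\le1/(qH)$, and so
\begin{equation*}
n_0+Q\|n_0\alpha\|\le H+\frac Q{NH}\ll Q^{2/7}.
\end{equation*}
This contradicts \eqref{eq:dioph}, because $E\le R$. Thus some prime $p\mid q$ does not divide $m_0$.

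For $1\le j\le H$, translation by $j(m_0,n_0)$ changes $z$ by at most $1$ and $\nu$ by at most $H^2\le Y$. Denoting the summand of $\mathcal U$ by $V(m,n)$, we have
\begin{equation*}
\mathcal U=\frac1H\sum_{m,n\in\Z}\ \sum_{\substack{1\le j\le H\\(m+jm_0,\,n+jn_0)\in\mathcal C}}V(m+jm_0,n+jn_0),
\end{equation*}
and only $O(Q^\epsilon YZ)$ pairs $(m,n)$ contribute. By convexity, $j$ runs over an interval. By \eqref{eq:mult} the summand is the product of a linear exponential in $j$ and fourteen factors, one for each prime dividing $qq'$. Each factor is periodic in $j$ modulo its prime. The factor at $p$ is $\Kl(a_0+a_1j;p)$ with $p\nmid a_1$, and the other thirteen primes differ from $p$. Lemma \ref{lem:short} with $d=13$ bounds the sum over $j$ by
\begin{equation*}
O\bigl(HW^{-2^{-13}}+W^2\bigr)=O\bigl(HW^{-2^{-13}}\bigr).
\end{equation*}

Altogether, the sum over $q$ in \eqref{eq:cauchy} is $O(Q^\epsilon NYZW^{-2^{-13}})$. Since $W\ge Q^{1/14}$ and $9\kappa\le2^{-13}/14$, we have $R^9\le W^{2^{-13}}$. It follows that
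\begin{equation*}
|\mathcal T^+|^2\ll E^2Q^\epsilon NY^3Z=E^2Q^{2+\epsilon}R^{10}.\qedhere
\end{equation*}
\end{proof}

\section{Applications}
We now deduce Theorems \ref{thm:central} and \ref{thm:pgt}. Let $\alpha$ be of type one; implied constants may depend on it. Let $f$ be one of the two functions
\begin{equation*}
f(y)=e(y),\qquad f(y)=\mathbf 1_J(y)-|J|.
\end{equation*}
By \eqref{eq:SY} and \eqref{eq:BF}, it suffices to prove the stated upper bounds for sums weighted by $f(\alpha n)$.

The points $\alpha n$, $0\le n\le X$, are separated modulo $1$ by $\gg X^{-1-\epsilon}$. In particular,
\begin{equation}\label{eq:recip}
\sum_{1\le r\le X}\|r\alpha\|^{-1}\ll X^{1+\epsilon}.
\end{equation}
For $1\le T\le X$, let $f_T$ be the convolution of $f$ with a smooth bump of width $1/T$ and mass $1$; in the case $f(y)=e(y)$ take $f_T=f$. Then
\begin{equation}\label{eq:fT}
f_T(y)=\sum_{k\ne0}a_ke(ky),\qquad a_k\ll\frac1{|k|}\Bigl(1+\frac{|k|}T\Bigr)^{-2},
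\end{equation}
and the separation of the points gives
\begin{equation}\label{eq:fTerr}
\sum_{1\le n\le X}|f(\alpha n)-f_T(\alpha n)|\ll X^{1+\epsilon}/T.
\end{equation}

We may assume that $A\ge3$. Let $u$ be smooth and supported on $[1,4]$ with $\|u\|_A\le1$. We no longer require $\int u=0$. For $Q\ge1/4$ put
\begin{equation*}
\mathcal S(Q)=\max_{X'\le X}\Bigl|\sum_{2<n\le X'}f(\alpha n)C_u(n^2-4;Q)\Bigr|.
\end{equation*}
First, we record the two classical bounds, which meet at $Q=X$.

\begin{lem}\label{lem:classical}
We have $\mathcal S(Q)\ll X^{1+\epsilon}Q^{1/2}$. If $Q\le X$, then also $\mathcal S(Q)\ll X^\epsilon Q^{3/2}$.
\end{lem}
\begin{proof}
For $n>2$ the number $n^2-4$ is not a square, so the first bound follows from Lemma \ref{lem:C}. For the second, we replace $f$ by $f_X$, which costs $O(X^\epsilon Q^{1/2})$ by \eqref{eq:fTerr}. Lemma \ref{lem:fourier} and Weil's bound give
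\begin{equation*}
\sum_{2<n\le X'}\lambda_c(n^2-4)e(k\alpha n)\ll c^{-1/2+\epsilon}\sum_{l\Mod c}\Bigl\|k\alpha+\frac lc\Bigr\|^{-1}\ll\frac{c^{1/2+\epsilon}}{\|kc\alpha\|}.
\end{equation*}
We sum over $c\le4Q$ and over dyadic ranges of $k$, using \eqref{eq:fT}, the divisor bound and \eqref{eq:recip}.
\end{proof}

Second, Theorem \ref{thm:main} improves on both near $Q=X$. Put $\eta=\kappa/(2A+28)$.

\begin{lem}\label{lem:new}
For $Q\le X^{1+\eta}$ we have $\mathcal S(Q)\ll X^{1-\eta+\epsilon}Q^{1/2}$.
\end{lem}
\begin{proof}
Let $T=X^\eta$. By Lemma \ref{lem:classical} we may assume that $X$ is large and $X/T\le Q\le XT$.

The function $u^*(y)=u(y)-\frac12u(y/2)$ is supported on $[1,8]$ and has integral zero. Choose $j_0$ with $2^{j_0-1}\le T^2<2^{j_0}$. Then
\begin{equation*}
C_u(D;Q)=\sum_{0\le j<j_0}2^{-j}C_{u^*}(D;2^jQ)+2^{-j_0}C_u(D;2^{j_0}Q).
\end{equation*}
We make three simplifications. We discard the last term. We replace $f$ by the part of \eqref{eq:fT} with $|k|\le T^2$. We replace the condition $2<n\le X'$ by a smooth weight $\omega(n/X)$, where $\omega$ is supported on $[1/T,1]$, satisfies $\omega^{(j)}\ll T^j$, and agrees with the indicator of $[0,X'/X]$ outside two intervals of length $O(1/T)$. By Lemma \ref{lem:C} and \eqref{eq:fTerr}, each step costs $O(X^{1+\epsilon}Q^{1/2}/T)$.

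Write $Q'=2^jQ$, so that $X/T\le Q'\le XT^3$. Poisson summation and Lemma \ref{lem:fourier} give
\begin{multline}\label{eq:poisson}
\sum_n\omega\Bigl(\frac nX\Bigr)e(k\alpha n)C_{u^*}(n^2-4;Q')\\
=X\sum_{c=1}^\infty\sum_{l\in\Z}\frac{S(l^2,1;c)}c\,u^*\Bigl(\frac c{Q'}\Bigr)\widehat\omega\Bigl(X\Bigl(\frac lc-k\alpha\Bigr)\Bigr).
\end{multline}
Fix a smooth $w_0$ supported on $[-1,1]$ with $\sum_{h\in\Z}w_0(\xi-h)=1$. Then \eqref{eq:poisson} is $X$ times a sum over $h\in\Z$ of the sums in Theorem \ref{thm:main}, with data $Q'$, $u^*$ and
\begin{equation*}
\alpha_h=k\alpha+\frac h{Q'},\qquad w_h(\xi)=w_0(\xi)\,\widehat\omega\Bigl(\frac{X(\xi+h)}{Q'}\Bigr).
\end{equation*}
We have $\|w_h\|_A\ll T^A$. Since $\widehat\omega(y)\ll_B(T/|y|)^B$, the terms with $|h|>T^6$ contribute $O(1)$ to \eqref{eq:poisson}.

Let $|h|\le T^6$ and $1\le r\le Q'^{1/2}T^{-6}$. Then $\|rk\alpha\|\gg1/(rT^3)$, whereas $r|h|/Q'\le1/(rT^6)$. Hence $\|r\alpha_h\|\ge1/(rT^4)$, and so $Q'\|r\alpha_h\|\ge Q'^{1/2}$. Thus \eqref{eq:dioph} holds for $\alpha_h$ and $Q'$ with $E=T^6$. Theorem \ref{thm:main} bounds \eqref{eq:poisson} by
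\begin{equation*}
O\bigl(XT^{A+12}Q'^{1/2-\kappa/2}\bigr)=O\bigl(XQ'^{1/2}/T\bigr),
\end{equation*}
because $X^{\kappa/2}=T^{A+14}$. Summing over $j$ and $k$ completes the proof.
\end{proof}

In the next two subsections $Q$ runs over the numbers $2^j$, $j\ge-2$.

\subsection{Proof of Theorem \ref{thm:central}}
Let $D=n^2-4$ with $n>2$. The function $(D/\pi)^{s/2}\Gamma(s/2)\LL_D(s)$ is entire and invariant under $s\mapsto1-s$, by \cite[Proposition~3]{Z}. The usual contour shift gives
\begin{equation*}
\LL_D(1/2)=\sum_Q\frac1{\pi i}\int_{(\sigma)}\frac{\Gamma(1/4+s/2)}{\Gamma(1/4)}\zeta(1+2s)\Bigl(\frac D\pi\Bigr)^{s/2}\frac{C_{u_s}(D;Q)}{Q^{1/2+s}}\frac{ds}s,
\end{equation*}
where $u_s(y)=\psi(y)y^{-1/2-s}$, and $\sigma>0$ may be chosen separately for each $Q$.

For $Q>X^{1+\eta}$ we take $\sigma$ large. These terms contribute $O(1)$ after summation over $n\le X$. For the other $Q$ we take $\sigma=\epsilon$, remove $D^{s/2}$ by partial summation in $n$, and apply Lemma \ref{lem:new}. The dependence on $s$ is polynomial, so the integral converges by Stirling's formula. We obtain
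\begin{equation*}
\sum_{2<n\le X}f(\alpha n)\LL_{n^2-4}(1/2)\ll X^{1-\eta+\epsilon},
\end{equation*}
which proves the theorem.

\subsection{Proof of Theorem \ref{thm:pgt}}
For $D=n^2-4$ with $n>2$, the function $\LL_D(s)/\zeta(2s)$ is holomorphic and of polynomial growth in $\Re s\ge1/2$. Mellin inversion shows that its smoothly truncated series at $s=1$ converges to $\LL_D(1)/\zeta(2)$. In other words,
\begin{equation*}
\LL_D(1)=\zeta(2)\sum_Q\frac{C_u(D;Q)}Q,\qquad u(y)=\frac{\psi(y)}y.
\end{equation*}
We use Lemma \ref{lem:new} for $X^{1-\eta}\le Q\le X^{1+\eta}$, and Lemma \ref{lem:classical} for the other $Q$. This gives
\begin{equation*}
\sum_{2<n\le X}f(\alpha n)\LL_{n^2-4}(1)\ll X^{1/2-\eta/2+\epsilon}.
\end{equation*}
The condition $NP\le x$ is equivalent to $\tr P\le x^{1/2}+x^{-1/2}$. By \eqref{eq:kuz} and partial summation,
\begin{equation*}
\sum_{NP\le x}\Lambda(P)f(\alpha\tr P)\ll x^{3/4-\eta/4+\epsilon}.
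\end{equation*}
Thus Theorems \ref{thm:central} and \ref{thm:pgt} both hold with $\delta=\eta/5$.

\begin{rem}
We indicate informally why the method does not reach \eqref{eq:SY}. The critical sum there is $\sum_{c\asymp X^{2/3}}S(1,1;c)e(X/c)$ with $X=x^{1/2}$. The moduli can still be changed as in Lemma \ref{lem:sample}. However, the phase $X/c$ is not linear in $c$, so the dual sum is longer, and its trivial estimate exceeds Weil's bound by $X^{1/6}$. This is far more than Lemma \ref{lem:short} recovers.
\end{rem}

\end{document}
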